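\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\define}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FFl}{\mathbf{Fl}}
\newcommand{\OOmega}{\mathbf{\Omega}}
\newcommand{\GP}{\mathfrak{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Integral formulas for exceptional Schubert loci]{Integral Chern class formulas for Schubert loci of types $F_4$, $E_6$, $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson expressed the classes of $G_2$ Schubert loci in terms of Chern classes. We give formulas for the four other exceptional types. They have integer coefficients, and besides Chern classes of line bundles they need $2$, $2$, $4$ and $7$ auxiliary classes, the fewest possible. In type $E_n$, the class of the smallest locus is a product of ten linear forms, two or three resultants and, for $E_8$, one $6\times6$ determinant. The factors come from equations of del Pezzo surfaces, which we construct over $\Z$ by a short recursion. The same equations present the integral cohomology rings of the flag bundles.
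\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two flags in a vector bundle stratify the base according to their relative position. Fulton \cite{F1,F2} computed the classes of the closed strata as polynomials in Chern classes, both for bundles with no extra structure and for symplectic and orthogonal bundles; see \cite{FP} for the history. One first finds a formula for the locus where the flags coincide, and then applies divided difference operators.

Anderson \cite{An} carried this out for $G_2$. His formula for the smallest locus is a product of three factors. One of them is an integral class of degree $3$ which is half of a polynomial in Chern classes. In \cite[\S2.7]{An} he suggested that some of the other exceptional types might have a similar theory. Here we treat all of them, by solving the following problem.

\begin{quote}\itshape
Let $G$ have type $F_4$, $E_6$, $E_7$ or $E_8$. Given a principal $G$-bundle on $X$ with two reductions to a Borel subgroup, write the classes of the degeneracy loci as explicit polynomials, with integer coefficients, in Chern classes and as few other classes as possible.
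\end{quote}

The answer is Theorem~\ref{thm:formula}. In type $E_n$ it rests on one polynomial $f_n(a,b,c)$, whose coefficients are integer polynomials in the simple roots. The two reductions give two specializations $f_n^x$ and $f_n^y$, and these differ by a change of variables with coefficients in integral cohomology. Those coefficients are the auxiliary classes. The equation expressing the change of variables gives all relations in the cohomology of the flag bundle (Theorem~\ref{thm:presentation}).

With rational coefficients, there are general methods for representing these classes. Graham \cite{Gr} characterized the representatives of the smallest locus, and wrote them out for the classical types and $G_2$. Kaji \cite{Ka} gives rational algorithms valid in every type, and \cite[\S7]{KP} surveys the explicit formulas. Rational formulas do not detect torsion in $H^*X$. Over $\Z$, the ordinary cohomology rings of the exceptional flag varieties are known \cite{TW,Na,DZ}. Sato \cite{Sa1,Sa2} presented the equivariant rings for $F_4$ and $E_6$; I know of no such presentation for $E_7$ or $E_8$.

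The connection between Weyl groups and families of surfaces goes back to Brieskorn and Tyurina. Katz and Morrison \cite{KM} and Shioda \cite{Sh} made it explicit in characteristic zero. The closest work to ours is that of Shepherd-Barron \cite{SB}. Using deformations of du Val singularities over $\Z$, he proved that in simply laced types $H^*(G/B,\Z)$ is the coinvariant ring of a Weyl group action on an enlarged polynomial ring. He notes that he has formulas for neither the action nor the invariants. Our construction gives an explicit ring of this kind (Remark~\ref{rmk:invariants}).

Several other ideas are borrowed. We verify formulas at fixed points, as in Graham's criterion. The determinant used for $E_8$ is a B\'ezoutian in the sense of Scheja and Storch \cite{SS}. The resultant used for $E_6$ is a two-point form of the local index of a line on a cubic surface \cite{KW}. For $F_4$ we use the subsystem of long roots, as Graham does for $G_2$ and Sato does in \cite{Sa1}.

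\medskip\noindent
{\it Notation and conventions.} The base $X$ is a nonsingular variety over an algebraically closed field of any characteristic. We write $H^*$ for the integral Chow ring; over $\mathbb C$ one may also use singular cohomology, with degrees doubled. We take $G$ adjoint. This does not change the flag bundle, so twisting by a line bundle needs no separate treatment. Fix $T\subset B\subset G$, with Weyl group $W$. The positive roots are the weights of $\mathfrak g/\mathfrak b$. The simple roots $\alpha_1,\dots,\alpha_n$ are numbered as in Bourbaki, and $S=\Z[\alpha_1,\dots,\alpha_n]$. The facts we need about equivariant cohomology are in Appendix~\ref{app:lie}.

\section{Overview}\label{sec:overview}

This section contains the definitions and the main statements.

\subsection{Schubert loci}

Let $\mathcal G\to X$ be a principal $G$-bundle with a reduction $\mathcal B$ to $B$. Its flag bundle is $\FFl=\mathcal G/B=\mathcal B\times^B G/B$. The \define{Schubert locus}
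\[
\OOmega_w=\mathcal B\times^B\overline{Bw_0wB/B}
\]
has codimension $\ell(w)$. A second reduction is a section $s$ of $\FFl\to X$, and the \define{degeneracy locus} is $D_w=s^{-1}\OOmega_w$. If $D_w$ has codimension $\ell(w)$, then $[D_w]=s^*[\OOmega_w]$, because Schubert varieties are Cohen--Macaulay.

The root $\alpha_i$ defines line bundles on $\mathcal G/B$ and on $\mathcal B/B=X$. Let $x_i$ and $y_i$ be their first Chern classes. If $\phi$ has coefficients in $S$, then $\phi^x$ and $\phi^y$ denote the results of substituting $x_i$ or $y_i$ for $\alpha_i$. There is a homomorphism $H_T^*(G/B)\to H^*\FFl$, and we use the same name for a class and its image.

\subsection{Equations of type $E$}\label{sec:equations}

For $4\le m\le n$, the first $m$ simple roots of $E_n$ span a system $E_m$, with $E_4=A_4$ and $E_5=D_5$. Let $W_m$ be its Weyl group and $S_m=\Z[\alpha_1,\dots,\alpha_m]$. Consider the following weighted homogeneous polynomials.
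\[
\begin{array}{c|c|l}
m&\text{weights of }a,b,c&f_m^\circ\\ \hline
4&1,2,3&a^2c-ab^2-bc\\
5&2,3,4&c^2+a^2c-ab^2\\
6&3,4,6&c^2+a^2c+b^3\\
7&4,6,9&c^2+b^3+a^3b\\
8&6,10,15&c^2+b^3+a^5
\end{array}
\]
Over a commutative ring $R$, an \define{equation of type $m$} is $f_m^\circ$ plus a linear combination of monomials of smaller weight. Let $U_m(R)$ be the group of polynomial maps of affine $3$-space which add to each of $a,b,c$ a linear combination of monomials of smaller weight.

We construct equations $f_m$ of type $m$ over $S_m$, for $5\le m\le 8$. Everything will be homogeneous, with $\deg\alpha_i=1$. Put
\[
(\epsilon_1,\dots,\epsilon_5)=(\alpha_1+\alpha_3+\alpha_4,\ \alpha_3+\alpha_4,\ \alpha_4,\ 0,\ -\alpha_2),\qquad \kappa=\alpha_2+\alpha_5 .
\]
Let $\Pi(a)=\prod_j(a-\epsilon_j)$. Divide with remainder in the variable $a$:
\[
\Pi(a)=(a^2+\kappa a-b)H(a,b)+\Pi_1(b)a+\Pi_0(b).
\]
The recursion starts from
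\[
f_4'=(a^2+\kappa a-b)c-\Pi_1(b)a-\Pi_0(b).
\]
For $m=4,5,6$, the polynomial $f_m'$ will have the \define{normal form}
\[
f_m'=a^2c+a\,Q_m(b,c)+K_m(b,c),
\]
and we set
\begin{equation}\label{eq:step}
f_{m+1}=c\,\bigl(c-Q_m(a,b)\bigr)+b\,K_m(a,b).
\end{equation}
For $m=5,6,7$, we set $f_m'=f_m\circ h_m$, where
\begin{align*}
h_m&=(a,\ b-\alpha_{m+1}a,\ c+\lambda a+\mu b+\nu)\qquad(m=5,6),\\
h_7&=(a,\ b+\lambda a+\nu,\ c+\alpha_8a^2).
\end{align*}
For $m=5,6$, choose $\lambda,\mu,\nu$ in turn to remove the monomials $a^3,a^2b,a^2$. This gives the normal form. For $m=7$, choose $\lambda,\nu$ in turn to remove $a^4,a^3$. Each unknown occurs linearly with coefficient $1$ in its equation, so there is a unique solution in $S_{m+1}$.

The last step is different. We have
\[
f_7'=c^2+(ua^2+q_1a+q_0)c+ba^3+k_2a^2+k_1a+k_0,
\]
where $u,q_1\in S_8$ and $q_0,k_2,k_1,k_0$ are polynomials in $b$, of degrees at most $1,1,2,3$. Evaluate these four polynomials at $a$, put $b_*=b+k_2$, and set
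\begin{equation}\label{eq:f8}
\begin{split}
f_8={}&c^2+q_1bc+b^2b_*+q_0\,(ac+ubb_*)\\
&+k_1\bigl((a-uq_1)b-uc\bigr)+k_0\,(a^2-uq_1a+u^2b_*).
\end{split}
\end{equation}
The surface $f_m=0$ contains a parametrized curve $\ell_m$. For $m\le7$ it is $\ell_m(t)=(t,0,0)$. For $m=8$ it is
\[
\ell_8(t)=\bigl(ut,\ -\pi_0,\ t\pi_0-ut\,q_0(ut)+u\,k_1(ut)\bigr),\qquad \pi_0=t^2-q_1t+k_2(ut).
\]
One should picture a del Pezzo surface of degree $9-m$ with a cuspidal anticanonical curve removed. Then $\ell_m$ is the last exceptional curve.

\subsection{Auxiliary classes}\label{sec:aux}

\begin{proposition}\label{prop:g}
In type $E_n$, there is a unique $g\in U_n(H_T^*(G/B))$ such that
\[
f_n^x\circ g=f_n^y .
\]
Its coefficients are polynomials in $x$ and $y$ over $\Z[\frac1{30}]$, found by comparing coefficients in this equation.
\end{proposition}

For $E_8$ we write
\[
g=(a+\gamma_6,\ \ b+\gamma_4a+\gamma_{10},\ \ c+\gamma_5b+\gamma_3a^2+\gamma_9a+\gamma_{15}),
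\]
where $\gamma_i$ has degree $i$. For example, $2\gamma_3$ is the coefficient of $a^2c$ in $f_8^y-f_8^x$.

Starting from $g_n=g$, define for $m=n-1,\dots,5$
\begin{equation}\label{eq:descent}
g_m=h_m^x\circ g_m'\circ(h_m^y)^{-1},
\end{equation}
where $g_m'$ is read off from $g_{m+1}$ as follows. For $m\le6$, let $r'$ be the constant term of the first component of $g_{m+1}$, and let $-r$ be the coefficient of $b$ in the third. Then
\[
g_m'=(a+r,\ b+r',\ c).
\]
For $m=7$, put $g_7'=(a+r_4,\ b-ur_5,\ c+r_5a+r_3b+r_9)$, where
\begin{equation}\label{eq:r}
\begin{gathered}
r_3=\gamma_3,\qquad r_4=\gamma_4-ur_3,\qquad r_5=\gamma_5-ur_4,\\
r_9=\gamma_9+ur_3(q_1-r_5-2ur_4)+ur_4(\dot k_2-2r_4).
\end{gathered}
\end{equation}
Here $\dot k_2=dk_2/db$, and $u,q_1,\dot k_2$ are evaluated at $y$.

\subsection{The factors in type $E$}

Let $-r$ be the coefficient of $b$ in the third component of $g_5$, and put
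\[
R_4=\prod_{1\le i<j\le5}(\epsilon_i^x-\epsilon_j^y-r).
\]
For $m=5,6,7$, substitute $(a,b,c)=g_m(t,0,0)$ and put
\[
R_m=(-1)^m\Res_t\bigl(K_{m-1}^x(a,b),\ c-Q_{m-1}^x(a,b)\bigr).
\]
These are Sylvester resultants for the formal degrees $(2,2)$, $(2,2)$ and $(3,2)$.

To define $R_8$, consider the curves
\[
C_p(t)=(p_1+p_2t,\ p_3-\pi,\ p_4+t\pi),\qquad \pi=t^2+p_5t+p_6 .
\]
There are unique polynomials $\Phi_i\in\Z[x][p_1,\dots,p_6]$ with
\begin{equation}\label{eq:Phi}
f_8^x(C_p(t))=\Phi_1+p_2\Phi_2\,t+(\Phi_3+\Phi_4t)\pi+(\Phi_5+\Phi_6t)\pi^2 .
\end{equation}
Indeed, the terms in $t^6$ cancel, and if $p_2=0$ the left side is constant modulo $\pi$. Any triple
\[
(a_1t+a_0,\ -t^2-b_1t-b_0,\ t^3+c_2t^2+c_1t+c_0)
\]
becomes some $C_p$ after the shift $t\mapsto t+b_1-c_2$. Let $p$ and $p'$ be the parameters obtained in this way from $\ell_8^x$ and $g\circ\ell_8^y$. Set
\[
R_8=\det\left(\frac{\Phi_i(p_1',\dots,p_{j-1}',p_j,\dots,p_6)-\Phi_i(p_1',\dots,p_j',p_{j+1},\dots,p_6)}{p_j-p_j'}\right)_{i,j=1}^{6},
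\]
where one divides as polynomials before substituting. The factors $R_4,\dots,R_8$ have degrees $10,10,16,27,57$. In type $E_n$, define
\begin{equation}\label{eq:E}
\GP_{w_0}=R_4R_5\cdots R_n .
\end{equation}

\subsection{The factors in type $F_4$}

The positive roots are $e_i$, $e_i\pm e_j$ for $i<j$, and $\frac12(e_1\pm e_2\pm e_3\pm e_4)$. Let $\chi_1,\dots,\chi_4$ be the roots of the last kind with signs $+++$, $+--$, $-+-$, $--+$. Let $\sigma_k$ be the $k$th elementary symmetric function of the $e_i$, and let $\Theta=\chi_1\chi_2\chi_3\chi_4$. The classes
\[
\zeta_3=\tfrac12(\sigma_3^x-\sigma_3^y),\qquad \zeta_4=\tfrac13(\sigma_4^x+\Theta^x-\sigma_4^y-\Theta^y)
\]
lie in $H_T^*(G/B)$, by Lemma~\ref{lem:zeta}. Define
\begin{equation}\label{eq:F}
\begin{split}
\GP_{w_0}={}&(\zeta_4+\sigma_4^y)(\zeta_4+\Theta^y)(\zeta_4+\Theta^y-\sigma_4^x)\\
&\times\bigl(\zeta_3+\sigma_3^y+e_1^x(\chi_1^x+\chi_1^y)(e_1^x-\chi_1^x+\chi_1^y)\bigr)\\
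&\times\prod_{j=2}^4(e_1^x-e_j^y)\prod_{1\le i<j\le4}(\chi_i^x-\chi_j^y).
\end{split}
\end{equation}

\subsection{Chern class formulas}

Let $\mathcal P$ be the polynomial ring over $\Z$ on $x$, $y$ and symbols for the coefficients of $g$ (or for $\zeta_3,\zeta_4$). By construction $\GP_{w_0}\in\mathcal P$. The simple reflections act on $\mathcal P$, and the operators $\partial_i=(1-s_i)/x_i$ preserve it (\S\ref{sec:divdiff}).

\begin{theorem}\label{thm:formula}
Let $G$ have type $F_4$, $E_6$, $E_7$ or $E_8$, and define $\GP_{w_0}$ by \eqref{eq:F} or \eqref{eq:E}. If $w_0w=s_{i_1}\cdots s_{i_k}$ is reduced, then
\[
[\OOmega_w]=\partial_{i_k}\cdots\partial_{i_1}\GP_{w_0}\qquad\text{in }H^*(\FFl,\Z).
\]
\end{theorem}

\begin{theorem}\label{thm:presentation}
In type $E_n$, the $H^*X$-algebra $H^*\FFl$ is generated by $x_1,\dots,x_n$ and the coefficients of $g$. The ideal of relations is generated by the coefficients of $f_n^x\circ g-f_n^y$. The same presentation holds for $H_T^*(G/B)$ over $\Z[y]$.
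\end{theorem}

\begin{corollary}\label{cor:minimal}
Besides first Chern classes of line bundles, the formulas need one class in each of the following degrees:
\[
F_4,\ E_6:\ 3,4;\qquad E_7:\ 3,4,5,9;\qquad E_8:\ 3,4,5,6,9,10,15.
\]
Every system of formulas with integer coefficients needs a homogeneous auxiliary class in each of these degrees, even when $X$ is a point.
\end{corollary}

\section{Surfaces and Weyl groups}\label{sec:surfaces}

We show that $W_m$ preserves $f_m$ up to changes of variables defined over $\Z$.

\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
Let $f,\tilde f$ be equations of type $m\ge5$ over a ring $R$ with no additive torsion. If $f\circ g=\tilde f$ with $g\in U_m(R)$, the coefficients of $g$ are given by universal polynomials over $\Z[\frac1{30}]$ in those of $f$ and $\tilde f$. In particular, $g$ is unique.
\end{lemma}

\begin{proof}
Write $g=(a+\delta a,b+\delta b,c+\delta c)$. Give each coefficient the degree that makes $f$ and $g$ homogeneous. The coefficients of degree $d$ in $f\circ g-f$ agree with those of
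\begin{equation}\label{eq:linear}
\frac{\partial f_m^\circ}{\partial a}\,\delta a+\frac{\partial f_m^\circ}{\partial b}\,\delta b+\frac{\partial f_m^\circ}{\partial c}\,\delta c,
\end{equation}
up to polynomials in coefficients of smaller degree. So it suffices to recover $\delta a,\delta b,\delta c$ linearly from \eqref{eq:linear}.

For $m=7,8$, read $\delta c$ from the multiples of $c$ and $\delta b$ from the multiples of $b^2$. For $m=6$, read $\delta c$ from the multiples of $a^2$ and $\delta b$ from the multiples of $b^2$. For $m=5$, read $\delta a$ from $b^2$, and then $\delta c$ from the multiples of $c$. In each case the remaining term gives the third unknown. We divide only by $2$, $3$ and $5$.
\end{proof}

\subsection{Coordinate rings}

Let $\Lambda_m$ be the fraction field of $S_m$. Let $\KK_m=\Lambda_m(\mathsf a,\mathsf e)$, for indeterminates $\mathsf a,\mathsf e$ of degrees $1,2$. Put
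\[
\OO_4=S_4[\mathsf a,\mathsf e,\Pi(\mathsf a)/\mathsf e].
\]
With $\mathsf b=\mathsf a^2+\kappa\mathsf a-\mathsf e$, the triple
\[
v_4'=\bigl(\mathsf a,\ \mathsf b,\ \Pi(\mathsf a)/\mathsf e-H(\mathsf a,\mathsf b)\bigr)
\]
satisfies $f_4'=0$ and generates $\OO_4[\alpha_5]$ over $S_5$.

Given $v_m'=(a,b,c)$ with $m\le6$, put
\[
v_{m+1}=(b,c,d),\qquad d=ac+Q_m(b,c)=-K_m(b,c)/a .
\]
Then $f_{m+1}(b,c,d)=cf_m'(a,b,c)=0$. Given $v_7'=(a,b,c)$, put $v_8=(b,\xi,\eta)$, where
\[
\xi=ab+uc,\qquad \Xi=\xi+k_2(b),\qquad \eta=(b-uq_1)c-ua\Xi .
\]
Let $N=b^2-uq_1b+u^2\Xi$. Expanding gives
\begin{equation}\label{eq:N}
\begin{gathered}
Na=(b-uq_1)\xi-u\eta,\qquad Nc=b\eta+u\xi\Xi,\\
N(c^2+q_1ac+\Xi a^2)=\eta^2+q_1\xi\eta+\Xi\xi^2 .
\end{gathered}
\end{equation}
Since $f_7'=c^2+q_1ac+\Xi a^2+q_0c+k_1a+k_0$, we get $f_8(v_8)=Nf_7'(v_7')=0$. With $\eta^*=\eta+q_0b-uk_1$, the equation $uf_7'=0$ reads
\begin{equation}\label{eq:eta}
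a\eta^*=\xi(c+q_0)+uk_0 .
\end{equation}

For $m\ge5$, put $\OO_m=S_m[v_m]$ and, if $m\le7$, $v_m'=h_m^{-1}(v_m)$. Thus
\[
\OO_{m+1}\subset\OO_m[\alpha_{m+1}]=S_{m+1}[v_m'].
\]
Each step is birational, by $a=(d-Q_m)/c$ or by \eqref{eq:N}. The polynomial $f_m$ is irreducible, because it is homogeneous and $f_m^\circ$ is irreducible. Hence $\OO_m\cong S_m[a,b,c]/(f_m)$, with fraction field $\KK_m$. The steps remain birational when all $\alpha_i$ are set to zero, so
\begin{equation}\label{eq:inj}
\OO_{m+1}/(\alpha_1,\dots,\alpha_{m+1})\longrightarrow\OO_m/(\alpha_1,\dots,\alpha_m)\quad\text{is injective.}
\end{equation}

To describe these rings by valuations, set
\[
z=1/\mathsf a,\qquad \tau_4=\mathsf a+\alpha_2-\mathsf e/\mathsf a,\qquad \tau_{m+1}=\tau_m+\alpha_{m+1}.
\]
Then $\KK_m$ is the function field of the $(z,\tau_m)$-plane over $\Lambda_m$. Let $\mathcal D_m$ be the local ring of the line $z=0$. For $j\le m$, let $\ord_j$ be the valuation given by multiplicity at the point $z=\tau_j=0$. Note that $\mathcal D_{m+1}$ and the local ring of the point $z=\tau_{m+1}=0$ are the localizations of $\mathcal D_m[\alpha_{m+1}]$ at $(z)$ and $(z,\tau_{m+1})$.

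\begin{lemma}\label{lem:poles}
Let $(a,b,c)=v_m'$. Then $za$ is a unit of $\mathcal D_m$, and:
\begin{enumerate}
\item for $m\le6$, the ring $\mathcal D_m[\alpha_{m+1}]$ contains $b/a$ and $c/a$, and $b/a\equiv\tau_{m+1}\pmod z$;
\item for $m=7$, it contains $b/a$ and $c/a^2$, and $c/a^2\equiv-\tau_{m+1}\pmod z$.
\end{enumerate}
For $m=5,6,7$, the same holds for $v_m$, with $\mathcal D_m$ and $\tau_m$ in place of $\mathcal D_m[\alpha_{m+1}]$ and $\tau_{m+1}$.
\end{lemma}

\begin{proof}
For $v_4'$ we have $b/a=\tau_5$ and $c=(\Pi_1a+\Pi_0)/\mathsf e$. The numerator has degree $3$ in $a,b$, and $z^2\mathsf e$ is a unit of $\mathcal D_4$. This proves the first case. The statement for $v_m$ implies the one for $v_m'$, by the form of $h_m$.

It remains to pass from $v_m'=(a,b,c)$ to $v_{m+1}=(b,c,d)$, for $m\le6$. In $\mathcal D_{m+1}$, the element $b/a$ is a unit. For $m=4,5$, the cubic part of $f_m'$ is $a(ac-b^2)$, so $c/b\equiv b/a$. Also $\deg K_m\le2$, so $d/b\in\mathcal D_{m+1}$. For $m=6$, the cubic part of $K_6$ is $b^3$, so $d/b^2\equiv-b/a$.
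\end{proof}

\begin{lemma}\label{lem:ring}
We have $\OO_{m+1}=\{\phi\in\OO_m[\alpha_{m+1}]\mid \ord_{m+1}\phi\ge0\}$.
\end{lemma}

\begin{proof}
Write $(a,b,c)=v_m'$ and $\ord=\ord_{m+1}$. Let $\mathfrak p\subset\OO_{m+1}$ be the height one prime of functions vanishing on $\ell_{m+1}$.

First we show that $v_{m+1}$ lies in the valuation ring, with residue $\ell_{m+1}(t)$ for some $t$ transcendental over $\Lambda_{m+1}$. Suppose $m\le6$. By Lemma~\ref{lem:poles}, $1/a$ and $b/a$ are local parameters at the point $z=\tau_{m+1}=0$. So $\ord a=-1$, and $b$ has order $0$ and transcendental residue. In $f_m'/a^3$, the terms involving $c$ sum to $c/a$ times a unit. The other terms have order at least $2$. Hence $\ord c\ge1$, and then $d=-K_m/a$ also has order at least $1$.

Suppose $m=7$. Now $1/a$ and $c/a^2$ are local parameters, so $-c/a$ has a transcendental residue $t$. From $f_7'/a^3=0$, the element $b$ has residue $ut$. From $f_7'/a^2=0$, the element $\Xi$ has residue $-t^2+q_1t$. So $\xi$ has residue $-\pi_0$, and $\eta^*$ has residue $t\pi_0$ by \eqref{eq:eta}. Thus $v_8$ has residue $\ell_8(t)$.

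The valuation ring therefore dominates $(\OO_{m+1})_{\mathfrak p}$. The latter is a discrete valuation ring, because the surface is smooth at the generic point of the curve. Indeed, for $m\le6$ one of the partial derivatives $-Q_m(t,0)$ and $K_m(t,0)$ is monic, and $\partial f_8/\partial c$ restricts to $2t^3+\cdots$. So the two rings are equal.

Next let $\mathfrak q\ne\mathfrak p$ be another height one prime. We claim that $a,b,c\in(\OO_{m+1})_{\mathfrak q}$. For $m\le6$, one of $c,d$ lies outside $\mathfrak q$, and $a=(d-Q_m)/c=-K_m/d$.

For $m=7$, use \eqref{eq:N} if $N\notin\mathfrak q$. If $b\xi+u\eta^*\notin\mathfrak q$, solve \eqref{eq:eta} and $ab+uc=\xi$ for $a$ and $c$. Suppose both elements lie in $\mathfrak q$. If $u\in\mathfrak q$, then $b\in\mathfrak q$. This is impossible, since $\OO_8$ is free over $S_8[b,\xi]$ and so $(u,b)$ has height two. Thus $t=b/u$ is defined modulo $\mathfrak q$, and the vanishing of the two elements says that $v_8=\ell_8(t)$. This gives $\mathfrak q=\mathfrak p$, a contradiction.

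The hypersurface ring $\OO_{m+1}$ is Cohen--Macaulay, so it is the intersection of its localizations at height one primes. The lemma follows.
\end{proof}

\subsection{The Weyl group}

\begin{proposition}\label{prop:weyl}
For $5\le m\le8$ and $i\le m$, the reflection $s_i$ extends to an automorphism $\hat s_i$ of $\KK_m$, compatibly as $m$ increases, such that
\begin{enumerate}
\item $\hat s_i$ acts on $v_m$ by an element of $U_m(S_m)$;
\item $\hat s_i$ preserves $\mathcal D_m$, and $\hat s_i\tau_m\equiv\tau_m-\delta_{im}\alpha_m\pmod z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first record the effect of translations. If $f'$ is in normal form, so is $f'(a+r,b+r',c)$. If \eqref{eq:step} takes $f'$ to $f$, then it takes
\begin{equation}\label{eq:translate}
f'(a+r,\ b+r',\ c)\quad\text{to}\quad f(a+r',\ b,\ c-rb).
\end{equation}
The two substitutions correspond under $(a,b,c)\mapsto(b,c,ac+Q)$, since the new $Q$ is $Q(b+r',c)+2rc$.

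{\it The case $m=5$, $i\le4$.} Let $\hat s_i$ fix $\mathsf e$ and send $\mathsf a$ to $\mathsf a+r$, where $r=0,\alpha_2,0,-\alpha_4$ for $i=1,2,3,4$. These maps permute the elements $\mathsf a-\epsilon_j$ by $(12),(45),(23),(34)$. Since $s_i\kappa=\kappa-2r$, they translate $\mathsf b$ by $r'=r(\kappa-r)$. They fix $\Pi$, and hence $H$, by uniqueness of division. So they act on $v_4'$ by $(a+r,b+r',c)$. Now (1) follows from \eqref{eq:translate}, and (2) from $\tau_5=\mathsf b/\mathsf a$.

{\it The case $m=i=5$.} Adjoin to $S_5[a,b,c]$ an element $\theta$ with $\theta^2+\kappa\theta=a$. Let $\bar\theta=-\kappa-\theta$, and let $\Nm$ be the norm of this quadratic extension. With $\delta=\theta-\bar\theta$ and $\psi=c+b\theta$, we have
\[
f_5=c^2-\kappa bc-ab^2+\Pi_1(a)c-\Pi_0(a)b=\frac{\Nm\Pi(\theta)-\Nm(\delta\psi+\Pi(\theta))}{\delta^2}.
\]
Extend $s_5$ by $\theta\mapsto\theta+\alpha_5$. This commutes with conjugation, and fixes $\delta$ and $\Pi^*=\prod_{j\le3}(\theta-\epsilon_j)$. It sends the remaining factor $\theta(\theta+\alpha_2)$ of $\Pi(\theta)$ to its conjugate, which is $\theta(\theta+\alpha_2)+\alpha_5\delta$. So $f_5$ is preserved if we send $\psi$ to $\psi-\alpha_5\Pi^*$. In terms of $a,b,c$, this is an element of $U_5(S_5)$ with second component $b-\alpha_5a+\text{constant}$. It defines $\hat s_5$.

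By Lemma~\ref{lem:poles}, $\mathcal D_5$ is the local ring of the projective cubic surface $f_5=0$ along the conic in its plane at infinity. Elements of $U_5$ are affine linear, so $\hat s_5$ preserves this ring. Since $\tau_5\equiv b/a$, we get (2).

{\it From $m$ to $m+1$.} For $i\le m$, extend $\hat s_i$ by $\alpha_{m+1}\mapsto\alpha_{m+1}+\delta_{im}\alpha_m$. It preserves $\OO_m[\alpha_{m+1}]$ and $\mathcal D_m[\alpha_{m+1}]$, and it fixes $\tau_{m+1}$ modulo $z$. So it preserves $\mathcal D_{m+1}$ and $\ord_{m+1}$. By Lemma~\ref{lem:ring}, it preserves $\OO_{m+1}$.

Let $\hat s_{m+1}$ fix $\mathsf a$ and $\mathsf e$. It fixes $\KK_{m-1}$ pointwise and exchanges $\tau_m$ and $\tau_{m+1}$, which gives (2). Applying Lemma~\ref{lem:ring} twice,
\[
\OO_{m+1}=\{\phi\in\OO_{m-1}[\alpha_m,\alpha_{m+1}]\mid\ord_m\phi\ge0,\ \ord_{m+1}\phi\ge0\}.
\]
So $\hat s_{m+1}$ also preserves $\OO_{m+1}$.

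All these automorphisms respect the grading. By induction and \eqref{eq:inj}, they induce the identity on $\OO_{m+1}/(\alpha_1,\dots,\alpha_{m+1})$. This is (1).
\end{proof}

Composing, each $w\in W_m$ extends to an automorphism $\hat w$ with $\hat w(v_m)=g_{m,w}(v_m)$ for some $g_{m,w}\in U_m(S_m)$. It satisfies
\begin{equation}\label{eq:gw}
(wf_m)\circ g_{m,w}=f_m,
\end{equation}
because the left side is an equation of type $m$ vanishing at $v_m$. By Lemma~\ref{lem:rigid}, this determines $g_{m,w}$.

\begin{lemma}\label{lem:descent}
Let $5\le m\le7$ and $w\in W_m$. The rule of \S\ref{sec:aux}, with $x_i=w\alpha_i$ and $y_i=\alpha_i$, takes $g_{m+1,w}$ to $g_{m,w}$. Also, $u$ is invariant under $W_7$.
\end{lemma}

\begin{proof}
On $v_m'=(a,b,c)$, the automorphism $\hat w$ acts by $g'=(wh_m)^{-1}\circ g_{m,w}\circ h_m$, and $(wf_m')\circ g'=f_m'$. We must identify $g'$ with $g_m'$. Recall that $\hat w$ fixes $\tau_{m+1}$ modulo $z$.

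Let $m\le6$. By Lemma~\ref{lem:poles}, the second component of $g'$ has no term in $a$. Uniqueness of the normalizing constants then forces $g'=(a+r,b+r',c)$. Now apply \eqref{eq:translate}.

Let $m=7$. By Lemma~\ref{lem:poles}, the third component of $g'$ has no term in $a^2$. Compare the coefficients of $a^2c$, $a^4$ and $a^3$ in $(wf_7')\circ g'=f_7'$. This gives $wu=u$ and
\[
g'=(a+r_4,\ b-ur_5,\ c+r_5a+r_3b+r_9)
\]
for some $r_i\in S_8$. Put $L=r_3b+r_9$ and $\rho=q_1-r_5-2ur_4$. The coefficients of $ac$ and $a^2$ give
\[
wq_1=\rho-r_5,\qquad \hat w(k_2)=k_2-uL-3r_4b+ur_4r_5-r_5\rho .
\]
Substituting in the definitions,
\begin{align*}
\hat w\xi&=\xi+r_4(b-ur_5)+uL,\\
\hat w\Xi&=\Xi-2r_4b-r_5\rho,\\
\hat w\eta&=\eta+(r_5+2ur_4)\xi+(b-u\rho)L-ur_4\,\hat w\Xi .
\end{align*}
Reading off the coefficients of $g_{8,w}$ gives \eqref{eq:r}.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $w\in W_m\smallsetminus W_{m-1}$. If $5\le m\le7$, the last two components of $g_{m,w}(t,0,0)$ are not both zero. If $m=8$, then $wu\ne u$.
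\end{lemma}

\begin{proof}
Let $\omega_m$ be the last fundamental weight of $E_m$. Its stabilizer is $W_{m-1}$. By Proposition~\ref{prop:weyl}(2), $\tau_m-\omega_m$ is invariant modulo $z$. Thus $\hat w\tau_m-\tau_m\equiv w\omega_m-\omega_m\ne0$. By Lemma~\ref{lem:poles}, this is the coefficient of $t$ in the second component when $m=5,6$. When $m=7$, it is minus the coefficient of $t^2$ in the third.

Finally, $u$ is a $W_7$-invariant linear form in which $\alpha_8$ has coefficient $2$. So it is a nonzero multiple of $\omega_8$.
\end{proof}

\section{Divided difference operators and Chern class formulas}

We identify classes in $H_T^*(G/B)$ with functions $W\to S$, as in Appendix~\ref{app:lie}.

\subsection{Integrality}

\begin{proof}[Proof of Proposition~\ref{prop:g}]
For each root $\beta$, we have $wf_n\equiv s_\beta wf_n\pmod\beta$. The ring $S/(\beta)$ has no additive torsion, so \eqref{eq:gw} and Lemma~\ref{lem:rigid} give $g_{n,w}\equiv g_{n,s_\beta w}\pmod\beta$. By Lemma~\ref{lem:gkm}, the coefficients of $w\mapsto g_{n,w}$ are integral classes. This proves existence. The other assertions are Lemma~\ref{lem:rigid}.
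\end{proof}

In type $F_4$, put
\[
Z_1=\tfrac13(\sigma_4+\Theta),\qquad Z_2=Z_1-\sigma_4,\qquad Z_3=Z_1-\Theta .
\]
We have $16\,\Theta=\sum e_i^4-2\sum_{i<j}e_i^2e_j^2+8\sigma_4$. So $\Theta-\sigma_4=s_{e_4}\Theta$ is the product of the four positive short roots other than the $e_i$ and $\chi_i$. The subgroup $W(D_4)$ generated by long reflections fixes each $Z_i$. The reflections in $e_4$ and $\chi_1$ permute them by $(12)$ and $(13)$. Thus $W/W(D_4)$ is the symmetric group on the $Z_i$.

\begin{lemma}\label{lem:zeta}
Let $(\phi,d)$ be $(\sigma_3,2)$ or $(3Z_1,3)$. Then $w\phi-s_\beta w\phi\in d\beta S$ for all $w\in W$ and all roots $\beta$. Hence $\zeta_3$ and $\zeta_4$ are integral.
\end{lemma}

\begin{proof}
First take $w=1$, and let $\beta$ be one of $e_i-e_j$, $e_4$, $\chi_1$. For $3Z_1$, the differences are $0$, $3\sigma_4$ and $3\Theta$. For $\sigma_3$, they are $0$, $2e_4(e_1e_2+e_1e_3+e_2e_3)$ and $2\chi_1(\sigma_2-\chi_1^2)$. These reflections generate $W$, so $w\phi\equiv\phi\pmod d$ for every $w$. This gives the assertion for these $\beta$ and all $w$. Conjugation gives it for all $\beta$. Now apply Lemma~\ref{lem:gkm}.
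\end{proof}

\subsection{Operators}\label{sec:divdiff}

Let $s_i$ act on $\mathcal P$ by fixing $y$, acting on $x$ as on the roots, and setting
\[
s_i(g)=(g_{n,s_i})^x\circ g,\qquad s_i(\zeta)=\zeta-\bigl((\phi-s_i\phi)/d\bigr)^x .
\]
Here $g_{n,s_i}$ is computed from \eqref{eq:gw} by Lemma~\ref{lem:rigid}, and $(\phi,d)$ is the pair defining $\zeta$. By the two preceding proofs, $s_i$ is the identity modulo $x_i$. So $\partial_i$ preserves $\mathcal P$.

Uniqueness in \eqref{eq:gw} gives $g_{n,ws_i}=w(g_{n,s_i})\circ g_{n,w}$. Therefore the map $\mathcal P\to H_T^*(G/B)$ carries $s_i$ to right translation by $s_i$, and $\partial_i$ to the operator \eqref{eq:dd}.

\subsection{Proof of Theorem~\ref{thm:formula}}

By Appendix~\ref{app:lie}, it suffices to show that $\GP_{w_0}$ vanishes at every $w\ne1$, and that its value at $1$ is the product of the positive roots. We will use the fact that a product $\prod_{i<j}(t_{w(i)}-t_j)$ vanishes for every permutation $w\neq1$.

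\begin{proof}[Type $E_n$]
By Lemma~\ref{lem:descent} and descending induction, $g_m$ takes the value $g_{m,w}$ at each $w\in W_m$.

For $w\in W_4$, the class $r$ in $R_4$ has value $\hat w\mathsf a-\mathsf a$, by \eqref{eq:translate}. Since $\hat w$ permutes the $\mathsf a-\epsilon_i$, we get $R_4(w)=\prod_{i<j}(\epsilon_{w(i)}-\epsilon_j)$. This is zero for $w\ne1$. For $w=1$, it is the product of the positive roots of $A_4$.

Next we show that $R_m(w)=0$ for $w\in W_m\smallsetminus W_{m-1}$ and $m\ge5$. If $m\le7$, put $(a,b,c)=g_{m,w}(t,0,0)$. By \eqref{eq:gw},
\[
b\cdot(wK_{m-1})(a,b)+c\cdot\bigl(c-(wQ_{m-1})(a,b)\bigr)=f_m(t,0,0)=0 .
\]
Here $\deg_t b\le1$, and $\deg_t c\le1,1,2$ for $m=5,6,7$. By Lemma~\ref{lem:moves}, $(b,c)\ne(0,0)$. So the Sylvester matrix is singular.

If $m=8$, both $C_p$ and $C_{p'}$ lie on the surface $wf_8=0$. The parameters $p_2=wu$ and $p_2'=u$ are nonzero, so all $\Phi_i$ vanish at $p$ and $p'$. By telescoping, the matrix defining $R_8$ kills $p-p'$. This vector is nonzero by Lemma~\ref{lem:moves}.

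Thus $\GP_{w_0}(w)=0$ for all $w\ne1$. Now let $m\ge5$, and let $\beta$ be a positive root of $E_m$ outside $E_{m-1}$. Then $R_m(s_\beta)=0$, so $\beta$ divides $R_m(1)$. There are $10,16,27,57$ such roots for $m=5,6,7,8$, and these numbers are the degrees of the $R_m$. So $R_m(1)$ is a constant multiple of their product.

To find the constant, set $\alpha_m=1$ and $\alpha_i=0$ for $i<m$. The product of the roots becomes $1$ for $m\le7$ and $2$ for $m=8$. Appendix~\ref{app:constants} shows that $R_m(1)$ takes the same values.
\end{proof}

\begin{proof}[Type $F_4$]
The first line of \eqref{eq:F} is $\prod_{i<j}(Z_i^x-Z_j^y)$. It vanishes off $W(D_4)$. At $1$, it is the product of the twelve positive short roots.

Let $P$ be the second line. Since $2\chi_1^2-\sigma_2$ is invariant,
\[
2e_1^xP=\prod_{j=1}^4(e_1^x+e_j^y)-\prod_{j=1}^4(e_1^x-e_j^x)+\sigma_4^x-\sigma_4^y .
\]
For $w\in W(D_4)$, this gives $2(we_1)P(w)=\prod_j(we_1+e_j)$. So $P\cdot\prod_{j\ge2}(e_1^x-e_j^y)$ vanishes at such $w$ unless $we_1=e_1$. At $1$, its value is $\prod_{j\ge2}(e_1^2-e_j^2)$.

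The stabilizer of $e_1$ in $W(D_4)$ is the symmetric group on $\chi_1,\dots,\chi_4$. On this group the last product vanishes except at $1$. There it gives the six remaining roots $e_i\pm e_j$, $2\le i<j\le4$.
\end{proof}

\section{Cohomology of flag bundles}

\subsection{Presentations}

\begin{lemma}\label{lem:null}
Let $k$ be an algebraically closed field and $5\le m\le8$. If $x\in k^m$ and $g\in U_m(k)$ satisfy $f_m^x\circ g=f_m^\circ$, then $x=0$ and $g=1$.
\end{lemma}

\begin{proof}
Suppose $m\le7$. After a shift of $t$, the curve $g^{-1}\circ\ell_m$ is $(t,b,c)$, where $\deg b\le1$ and $\deg c\le1,1,2$ for $m=5,6,7$. It lies on $f_m^\circ=0$. We claim $b=c=0$.
\begin{itemize}
\item For $m=5$, we have $c(c+t^2)=tb^2$. So $c=\lambda t$ and $\lambda t(\lambda+t)=b^2$. This forces $\lambda=0$.
\item For $m=6$, we have $c(c+t^2)=-b^3$. If $c\ne0$, then $b$ and $c$ have degree one, and $c$ and $c+t^2$ have the same single root. This root must be $0$. But then $c+t^2$ has two roots.
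\item For $m=7$, we have $c^2=-b(b^2+t^3)$. If $b\ne0$, it has degree one, and its root is also a root of $b^2+t^3$. So $b=\lambda t$. But $\lambda t^3(\lambda^2+t)$ is not a square.
\end{itemize}
Hence $g=(a+r',b,c-rb)$. Since \eqref{eq:step} determines $Q$ and $K$, it follows from \eqref{eq:translate} that
\[
(f_{m-1}')^x(a+r,b+r',c)=f_{m-1}^\circ .
\]
For $m=5$, the coefficient of $c$ gives $\kappa=-2r$ and $r'=r^2+\kappa r$. Restricting to $b=a^2$ gives $\Pi(a+r)=a^5$. As $\epsilon_4=0$, we find that $r,r',\kappa$ and all $\epsilon_j$ vanish, as required.

For $m=6,7$, induction gives $x_1=\dots=x_{m-1}=0$ and $h_{m-1}^x\circ(a+r,b+r',c)=1$. Hence $x_m=r=r'=0$.

Suppose $m=8$. The ring $A=k[a,b,c]/(f_8^x)$ is isomorphic to $k[a,b,c]/(f_8^\circ)$. The latter is factorial by Nagata's criterion: $a$ is prime, and inverting it gives a localization of the polynomial ring $k[b/a^2,c/a^3]$.

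If $u\ne0$, then $\ell_8$ is a closed embedding, and its ideal in $A$ has a generator $\phi$. This divides $a^2-uq_1a+u^2b_*$, which has weight $12$. The graded ring of the weight filtration is a domain, so $\phi$ has weight at most $12$ and does not involve $c$. Then $A/(\phi)$ is free of rank two over $k[a,b]/(\phi)$. This is impossible, since $a$ generates $A/(\phi)$.

So $u=0$, and \eqref{eq:f8} becomes
\[
f_8^x(a,b,c)=a^2\,(f_7')^x(b/a,\ a,\ c/a).
\]
This surface is singular at the origin. The origin is the only singular point of $f_8^\circ=0$, in every characteristic. So $g$ fixes the origin, and $\gamma_6=\gamma_{10}=\gamma_{15}=0$. Therefore
\[
(f_7')^x(a+\gamma_4,\ b,\ c+\gamma_5a+\gamma_3b+\gamma_9)=f_7^\circ .
\]
The case $m=7$ now gives $x=0$ and $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
It suffices to treat $H_T^*(G/B)$. Let $A$ be the quotient of $\mathcal P$ by the stated relations. By Theorem~\ref{thm:formula}, $A\to H_T^*(G/B)$ is surjective.

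List the monomials of weight less than that of $f_n^\circ$. One finds that the degrees of the relations are the entries of both columns below, with multiplicity.
\[
\begin{array}{c|l|l}
n&\text{degrees of coefficients of }g&\text{degrees of }W\\ \hline
6&1,2,3,3,4,6&2,5,6,8,9,12\\
7&1,2,3,4,5,6,9&2,6,8,10,12,14,18\\
8&3,4,5,6,9,10,15&2,8,12,14,18,20,24,30
\end{array}
\]
Thus $\bar A=A/(y)$ has as many relations as generators. By Lemma~\ref{lem:null}, $\bar A\otimes k$ is a zero-dimensional complete intersection for every field $k$. Its length is the product of the degrees of $W$, which is $|W|$.

The split surjection $\bar A\to H^*(G/B)\cong\Z^{|W|}$ is therefore an isomorphism over every field, and hence over $\Z$. By Nakayama's lemma, $A$ is generated by $|W|$ elements as a $\Z[y]$-module. It maps onto a free module of that rank, so the map is an isomorphism.
\end{proof}

\subsection{Generators}

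\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
Classes that express all Schubert classes must generate $H^*(G/B)$. In type $E_n$, work modulo $x$, $y$ and products of classes of positive degree. The relations become the coefficients of \eqref{eq:linear}. So in degrees above one, the nonzero groups of indecomposables are as follows.
\[
\begin{array}{c|l|l|l}
&\Z/2&\Z/3&\Z/5\\ \hline
E_6&3&4&\\
E_7&3,5,9&4&\\
E_8&3,5,9,15&4,10&6
\end{array}
\]
Each is generated by one coefficient of $g$. The other coefficients of degree above one can be eliminated using the relations. Those of degree one are Chern classes of line bundles. For $F_4$ we used only $\zeta_3$ and $\zeta_4$, and generators of both degrees are needed by \cite{TW}.
\end{proof}

\begin{remark}\label{rmk:invariants}
The rule $w(g)=(g_{n,w})^x\circ g$ defines a faithful action of $W$ on the polynomial ring $\Z[x,g]$. It fixes the coefficients of $f_n^x\circ g$. By the proof above, $\Z[x,g]$ is generated by $|W|$ elements as a module over the ring of these coefficients. That ring is thus a polynomial ring, and its fraction field is the field of invariants. Being normal, it is the full ring of invariants. This gives an explicit enlargement of the kind whose existence was proved in \cite{SB}.
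\end{remark}

\section{Variations}

In $K$-theory, a B\'ezoutian gives a formula with no auxiliary classes. This is a quick consequence of Steinberg's Jacobian identity \cite{St}, and we record it for comparison. Here let $G$ be simply connected, of any type. Write its fundamental characters as Laurent polynomials $\Psi_i$ in $e^{\omega_1},\dots,e^{\omega_n}$. Let $X_j$ and $Y_j$ be the classes of the line bundles on $\FFl$ and $X$ defined by $\omega_j$.

\begin{proposition}
Choose Laurent polynomials $M_{ij}$ over $\Z$ with
\[
\Psi_i(X)-\Psi_i(Y)=\sum_jM_{ij}\,(X_j-Y_j).
\]
Then $[\OO_{\OOmega_{w_0}}]=\det(M_{ij})$ in $K^0(\FFl)$.
\end{proposition}

\begin{proof}
Restriction to fixed points is injective on $K_T(G/B)$ \cite{KK}. At $w\ne1$, the matrix kills the nonzero vector $X-Y$. At $1$, its determinant is $e^{-\rho}\det(X_j\,\partial\Psi_i/\partial X_j)$, where $\rho=\sum\omega_j$. The last determinant is anti-invariant with highest term $e^\rho$, so it is the Weyl denominator. The value at $1$ is therefore $\prod_{\alpha>0}(1-e^{-\alpha})$, as required.
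\end{proof}

One can also eliminate the auxiliary classes from Theorem~\ref{thm:formula}. This gives formulas in Chern classes alone, with coefficients in $\Z[\frac1{30}]$. We have not determined the least possible denominator of such a formula.

\appendix

\section{Lie theory}\label{app:lie}

We use the following standard facts; see \cite{AF}. The ring $H_T^*(G/B)=H_B^*(G/B)$ is free over $S$ on the Schubert classes. The bundle $\mathcal B$ induces a homomorphism from it to $H^*\FFl$, taking the class of $\overline{Bw_0wB/B}$ to $[\OOmega_w]$. This gives $H^*\FFl=H^*X\otimes_SH_T^*(G/B)$.

Restriction to fixed points embeds $H_T^*(G/B)$ in the ring of functions $W\to S$, with $x_i(w)=w\alpha_i$ and $y_i(w)=\alpha_i$. The class of the point $B/B$ has value $\prod_{\alpha>0}\alpha$ at $1$, and vanishes elsewhere. The operator
\begin{equation}\label{eq:dd}
(\partial_i\phi)(w)=\frac{\phi(w)-\phi(ws_i)}{w\alpha_i}
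\end{equation}
takes the class of $\overline{BvB/B}$ to that of $\overline{Bvs_iB/B}$ when $vs_i>v$.

We also need the usual description of the image, with integer coefficients.

\begin{lemma}\label{lem:gkm}
A function $\phi:W\to S$ lies in $H_T^*(G/B)$ if and only if $\phi(w)\equiv\phi(s_\beta w)\pmod\beta$ for all $w$ and all roots $\beta$.
\end{lemma}

\begin{proof}
Necessity follows by restricting to invariant curves. For sufficiency, note that roots are primitive in the root lattice. So the positive roots are pairwise nonassociate primes of $S$. Take $w$ minimal in the support of $\phi$. Then $\phi(w)$ is divisible by the product of the $\beta>0$ with $s_\beta w<w$. Up to sign, this product is the value at $w$ of the opposite Schubert class supported on $\{v\ge w\}$. Subtract a multiple of that class and repeat.
\end{proof}

\section{The four constants}\label{app:constants}

We compute $R_m(1)$ for $\alpha_m=1$ and $\alpha_i=0$, $i<m$. Here $g_m=1$.

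For $m=5$, dividing $a^5$ by $a^2+a-b$ gives $\Pi_1=b^2+3b+1$ and $\Pi_0=-b(2b+1)$. For $m\ge6$ we have $f_{m-1}=f_{m-1}^\circ$, and the substitutions are
\begin{gather*}
h_5=(a,\ b-a,\ c+a-2b-1),\qquad h_6=(a,\ b-a,\ c+a-3b-1),\\
h_7=(a,\ b-a+1,\ c+a^2).
\end{gather*}
This gives the following table, so $R_m(1)=1$ for $m=5,6,7$.
\[
\begin{array}{c|l|l|r}
m&K_{m-1}(t,0)&-Q_{m-1}(t,0)&\Res\\ \hline
5&t(2t+1)&t^2+3t+1&-1\\
6&(2t+1)^2&t^2+4t+2&1\\
7&t^3+(3t+1)^2&3t^2+6t+2&-1
\end{array}
\]

For $m=8$, we have $u=2$, $q_0=q_1=0$, and
\[
k_2=3(b+1),\qquad k_1=-3(b+1)^2,\qquad k_0=(b+1)^3.
\]
With $e=a+1$,
\[
f_8=c^2+b^2(b+3e)-3e^2(ab-2c)+e^3(a^2+4b+12e).
\]
The curve is $\ell_8=(2t,\ -t^2-6t-3,\ t^3-18t^2-21t-6)$. Let $f_a,f_b,f_c$ be the partial derivatives of $f_8$ along it. Then
\begin{gather*}
f_c=2\Gamma,\qquad \Gamma=t^3-6t^2-9t-3,\\
f_b=3(t^2+4t+2)^2+(2t+1)^3\equiv399t^2+513t+163\pmod\Gamma .
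\end{gather*}
Multiplication by $f_b$ on $\Q[t]/(\Gamma)$ has determinant
\[
\begin{vmatrix}163&513&399\\1197&3754&2907\\8721&27360&21196\end{vmatrix}=1 .
\]
Now shift $t$ so that $\ell_8=C_p$; this does not change the determinant. It follows that
\[
(\mathbf e_1,\dots,\mathbf e_7)=(f_b,\ tf_b,\ t^2f_b,\ \Gamma,\ t\Gamma,\ t^2\Gamma,\ t^3\Gamma)
\]
has determinant $1$ with respect to $1,t,\dots,t^6$. Differentiating $f_8(C_p(t))=0$ in $t$ gives
\[
f_a=(t+*)f_b-(3t^2+*\,t+*)\Gamma ,
\]
where each $*$ is a constant. The derivatives of $f_8(C_p(t))$ in $p_1,\dots,p_6$ are
\[
f_a,\quad tf_a,\quad \mathbf e_1,\quad 2\mathbf e_4,\quad 2\mathbf e_6-\mathbf e_2,\quad 2\mathbf e_5-\mathbf e_1 .
\]
Their exterior product, followed by $\mathbf e_7$, is
\[
(\mathbf e_2-3\mathbf e_6)\wedge\mathbf e_3\wedge\mathbf e_1\wedge2\mathbf e_4\wedge(2\mathbf e_6-\mathbf e_2)\wedge2\mathbf e_5\wedge\mathbf e_7=4\,\mathbf e_1\wedge\dots\wedge\mathbf e_7 .
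\]
Since $\mathbf e_7$ is monic of degree six, the six derivatives have determinant $4$ with respect to $1,\dots,t^5$. All $\Phi_i$ vanish at $p$, so by \eqref{eq:Phi} this determinant is $p_2\det(\partial\Phi_i/\partial p_j)=2R_8(1)$. Hence $R_8(1)=2$.

\end{document}
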